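\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\loc{\mathrm{loc}}
\newcommand\bmo{\mathrm{bmo}}
\newcommand\vmo{\mathrm{vmo}}
\newcommand\dv{\operatorname{div}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Fractional Laplacian with a rough drift]{Sharp Sobolev regularity for the supercritical fractional Laplacian with a rough drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

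\begin{abstract}
We study the operator $A=(-\Delta)^s+\nu\cdot\nabla$ with $0<s<1/2$. Epstein and Pop showed that solutions to $Au=f$ gain $2s$ derivatives in $L^2$-Sobolev spaces near points where $\nu$ is smooth and nonzero. We prove this gain in $H^{l,p}$, for all $l\in\RR$ and $1<p<\infty$, for drifts that may vanish and may have only the critical regularity. In dimension $n\geq2$ we determine, for every $l$ and $p$, exactly which moduli of continuity of the drift guarantee the result. In particular, the Calder\'on--Zygmund estimate for $(-\Delta)^su$ in $L^p$ holds for all drifts with modulus $r^{1-2s}|\log r|^{-\gamma}$ if and only if $\gamma>1/2$.
\end{abstract}

\subjclass[2020]{Primary 35R11; secondary 35B65, 42B25}
\keywords{Fractional Laplacian, supercritical drift, Sobolev spaces, maximal functions, square Dini condition}

\maketitle
\tableofcontents

\section{Introduction}

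Let $s\in(0,1/2)$, and let $\nu$ be a real vector field on an open set $\Omega\subseteq\RR^n$. This article concerns the local regularity of solutions to $Au=f$, where
\[
Au:=(-\Delta)^su+\nu\cdot\nabla u .
\]
The drift has higher order than the diffusion, and $A$ is not elliptic. Nevertheless, Epstein and Pop \cite[Theorem 1.1]{EP} proved that if $\nu$ is smooth near $x_0$, $\nu(x_0)\neq0$, and $Au\in H^l$ near $x_0$, then $u\in H^{l+2s}$ and $\nu\cdot\nabla u\in H^l$ near $x_0$. We remove the condition $\nu(x_0)\neq0$, replace $L^2$ by $L^p$, and find how much regularity of $\nu$ is needed.

As in \cite{EP}, solutions are taken in the space $\cS'_{(0,s)}$ of tempered distributions on $\RR^n$ for which $|\xi|^{2s}\widehat u$ is defined as a tempered distribution. We write $H^{l,p}:=(1-\Delta)^{-l/2}L^p(\RR^n)$. With $S_j$ and $\Delta_j$ the Littlewood--Paley operators of \S\ref{subsec:notation}, the H\"older--Zygmund space $\cC^\beta$ has norm $\sup_j2^{j\beta}\|\Delta_jb\|_\infty$. We also let $\bmo^\beta:=(1-\Delta)^{-\beta/2}\bmo$. We denote by $c^\beta\subset\cC^\beta$ and $\vmo^\beta\subset\bmo^\beta$ the subspaces of those $b$ for which $S_Nb\to b$ in norm. Thus $c^{1-2s}$ is the little H\"older space.

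\begin{defn}[Admissible drifts]\label{def:adm}
Let $l\in\RR$. A vector field $\nu$ on $\RR^n$ is \emph{$l$-admissible} if $\nu\in c^{1-2s}$ and, in addition,
\begin{enumerate}
\item[(a)] $\nu\in\vmo^l$, if $l\geq1-2s$;
\item[(b)] $\dv\nu\in\vmo^{-l-2s}$, if $l\leq0$;
\item[(c)] $\nu\in\vmo^{-l-2s}$, if $l\leq-1$.
\end{enumerate}
A vector field is $l$-admissible \emph{on $\Omega$} if $\chi\nu$ is $l$-admissible for all $\chi\in C_c^\infty(\Omega)$.
\end{defn}

The values of $l$ for which $\nu$ is admissible form an interval. For $u\in H^{l+2s,p}_{\loc}(\Omega)$ and $l$-admissible $\nu$, the drift term has its usual distributional meaning,
\begin{equation}\label{eq:product}
\langle\nu\cdot\nabla u,\phi\rangle:=-\langle u,\dv(\phi\nu)\rangle,\qquad\phi\in C_c^\infty(\Omega).
\end{equation}
Indeed, $\dv(\phi\nu)$ is a compactly supported element of $\bmo^{-l-2s}$, so it belongs to $H^{-l-2s,p'}$. Our first result is the following.

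\begin{thm}[Local regularity of solutions]\label{thm:main}
Let $s\in(0,1/2)$, $l,l_0\in\RR$ and $p,p_0\in(1,\infty)$. Let $\nu$ be $l$-admissible and $l_0$-admissible on $\Omega$. If $u\in\cS'_{(0,s)}\cap H^{l_0+2s,p_0}_{\loc}(\Omega)$ and $Au\in H^{l,p}_{\loc}(\Omega)$, then
\[
u\in H^{l+2s,p}_{\loc}(\Omega)\quad\text{and}\quad\nu\cdot\nabla u\in H^{l,p}_{\loc}(\Omega).
\]
Moreover, for each compact set $\Sigma\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{eq:estimate}
\|u\|_{H^{l+2s,p}}+\|\nu\cdot\nabla u\|_{H^{l,p}}\leq C\left(\|Au\|_{H^{l,p}}+\|u\|_{H^{l,p}}\right),
\end{equation}
whenever $u\in H^{l+2s,p}$ is supported in $\Sigma$ and $Au\in H^{l,p}$.
\end{thm}

The exponents $l_0$ and $p_0$ serve only to give a meaning to $Au$. Here are some cases of the theorem.
\begin{enumerate}
\item A smooth field is admissible for all $l$, and every distribution lies locally in some $H^{l_0+2s,2}$. So the theorem of \cite{EP} holds for all $p\in(1,\infty)$, and also at the zeros of $\nu$.
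\item If $\nu\in\cC^\beta$ with $\beta>1-2s$, or $\nu\in c^\beta$ with $\beta=1-2s$, then $\nu$ is admissible for $1-2s-\beta<l<\beta$. If also $\dv\nu=0$, the range is $-2s-\beta<l<\beta$.
\item If $\nu\in\vmo^\beta$ with $\beta\geq1-2s$, then $\nu$ is admissible for $1-2s-\beta\leq l\leq\beta$.
\item The case $l=0$ is the Calder\'on--Zygmund estimate, which bounds $(-\Delta)^su$ and $\nu\cdot\nabla u$ separately in $L^p$. It holds if $\nu\in c^{1-2s}$ and $(1-\Delta)^{-s}\dv\nu\in\vmo$.
\end{enumerate}

Our second result shows that these conditions are optimal in terms of moduli of continuity. Let
\[
\beta(l):=\max\{l,\ 1-2s,\ 1-2s-l\}.
\]
Given a nonincreasing sequence $\omega=(\omega_j)_{j\geq0}$ of positive numbers, let $\cC^{\beta,\omega}$ consist of the vector fields on $\RR^n$ such that $\|\Delta_j\nu\|_\infty\leq C2^{-j\beta}\omega_j$ for some $C$ and all $j$. For $\nu\in\cC^{\beta(l)}$, formula \eqref{eq:product} makes sense when $u\in H^{m,p}_{\loc}$ and $m>1-\beta(l)$. We consider the two conclusions of Theorem \ref{thm:main}:
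\begin{enumerate}
\item[(R)] If $\Omega$ is open, $m>1-\beta(l)$, $u\in\cS'_{(0,s)}\cap H^{m,p}_{\loc}(\Omega)$ and $Au\in H^{l,p}_{\loc}(\Omega)$, then $u\in H^{l+2s,p}_{\loc}(\Omega)$.
\item[(E)] For each ball $B$ there is a constant $C$ such that \eqref{eq:estimate} holds for all $u\in C_c^\infty(B)$ with $Au\in H^{l,p}$.
\end{enumerate}

\begin{thm}[The optimal modulus of continuity]\label{thm:sharp}
Let $n\geq2$, $s\in(0,1/2)$, $l\in\RR$ and $p\in(1,\infty)$. Properties \textup{(R)} and \textup{(E)} both hold for every $\nu\in\cC^{\beta(l),\omega}$ if and only if
\begin{equation}\label{eq:dini}
\begin{cases}
\ \lim_{j\to\infty}\omega_j=0,&\text{when }0<l<1-2s,\\[2pt]
\ \sum_j\omega_j^2<\infty,&\text{when }l\leq0\text{ or }l\geq1-2s.
\end{cases}
\end{equation}
If \eqref{eq:dini} fails, there is a counterexample with $|\nu|\geq1$ everywhere.
\end{thm}

The statement in the abstract is the case $l=0$, $\omega_j=(1+j)^{-\gamma}$. In particular, the $L^p$ estimate fails for some drifts in the little H\"older space, although the $H^{l,p}$ estimate holds for all of them when $0<l<1-2s$. For these drifts even the bound $\sup|u|\leq C\|Au\|_{L^p}$ fails for every finite $p$ (Remark \ref{rmk:ABP}). We do not determine the optimal modulus when $n=1$, and we do not characterize the individual drifts for which \eqref{eq:estimate} holds.

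\subsection{Comparison with previous research}

The proof in \cite{EP} straightens the vector field and then uses the pseudo-differential calculus. This requires $\nu$ to be smooth and nonzero.

For rough drifts, most of the literature concerns the evolution equation. Silvestre proved H\"older continuity of solutions for drifts in $\cC^{1-2s}$ \cite{Sil1}, and $C^{1,\gamma}$ estimates for drifts in $\cC^\beta$ with $\beta>1-2s$ \cite{Sil2}. Below the exponent $1-2s$, continuity can be lost \cite{SVZ}. Schauder estimates for more general stable-like operators, again with $\beta>1-2s$, are due to Zhang and Zhao \cite{ZZ}, Chaudru de Raynal, Menozzi and Priola \cite{CMP}, and Li and Zhao \cite{LZ}.

The result closest to Theorem \ref{thm:main} is that of Chen, Zhang and Zhao \cite{CZZ}. For $1-2s<\beta<1$, large $p$ and $0\leq l\leq\beta$, they obtain a gain of $2s$ derivatives in the Besov spaces $B^l_{p,\infty}$. They estimate each dyadic block separately. This is suited to Besov spaces, which include $H^{l,2}$, but it does not control the square functions that define $H^{l,p}$ for $p\neq2$. At the critical exponent, Zhao \cite{Zhao} proved uniqueness for the martingale problem when the $\cC^{1-2s}$ seminorm is small. Estimates in $L^p$ with a variable drift were obtained for $s=1/2$ by Zhang \cite{Zhang}. Several of these works allow time-dependent drifts and singular L\'evy measures, which we do not consider. We know of no earlier $H^{l,p}$ estimate with the full gain for $s<1/2$, $p\neq2$ and rough drift, and of no earlier form of Theorem \ref{thm:sharp}.

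We use several ideas from elsewhere. Following a dyadic block along the flow of a mollified field is a standard device for transport-diffusion equations \cite{BCD,HK}, and the parametrix in \cite{CMP} is also built along a flow. Maximal functions over cylinders that follow a mollified incompressible flow were studied by Yang \cite{Yang}. The $\bmo$-Sobolev condition is the one in Murray's commutator theorem \cite{Murray}. The square Dini condition in \eqref{eq:dini} is analogous to the sharp condition for absolute continuity of elliptic measure \cite{FJK,FKP}. Among our examples, the homogeneous drift of \S\ref{subsec:ex1} is of the type studied in \cite{TTW,KMS}. The phases in \S\ref{subsec:ex3} are transported over short time intervals, as in convex integration \cite{Isett}.

\subsection{Outline of the article}

In \S\ref{sec:para} we separate the paradifferential part of the drift and estimate the remainder. In \S\ref{sec:max} we prove a vector-valued inequality for averages over tubes around the trajectories of $\nu$. In \S\ref{sec:parametrix} we use it to build a left parametrix for $A$, and we prove Theorem \ref{thm:main} by localization. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}.

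\subsection{Notations and conventions}\label{subsec:notation}

We set $\alpha:=2s\in(0,1)$ and $\Lambda:=(-\Delta)^s$. The \emph{spectrum} of a distribution is the support of its Fourier transform. Fix a smooth, real, radial function $\varphi_0$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, and let $\varphi(\xi):=\varphi_0(\xi)-\varphi_0(2\xi)$. We put $S_j:=\varphi_0(2^{-j}D)$ for $j\in\ZZ$, and
\[
\Delta_j:=0\ \ (j<0),\qquad\Delta_0:=S_0,\qquad\Delta_j:=\varphi(2^{-j}D)\ \ (j\geq1).
\]
We also let $\Phi_j(x):=2^{jn}(1+2^j|x|)^{-n-1}$.

The operator $L:=(1-S_0)\Lambda$ has a smooth symbol in $S^\alpha_{1,0}$ and acts on all of $\cS'$. The only property of $u\in\cS'_{(0,s)}$ that we use is that $Eu:=\Lambda u-Lu$ has compact spectrum, and so is smooth. This class contains the spaces $H^{m,p}$ and the functions that are integrable against $(1+|x|)^{-n-\alpha}$.

The Besov norm $\|b\|_{B^\beta_{\infty,2}}$ is the $\ell^2$ norm of $(2^{j\beta}\|\Delta_jb\|_\infty)_j$. We have
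\[
B^\beta_{\infty,2}\subset\vmo^\beta\subset c^\beta\subset\cC^\beta\subset B^{\beta'}_{\infty,2},\qquad\beta'<\beta.
\]
Multiplication by a test function is bounded on each of these spaces. It also maps $\bmo^\beta=F^\beta_{\infty,2}$ into $H^{\beta,p}$ for all $p\in(1,\infty)$. For these facts see \cite{FJ,RS}. Finally, $\|\nu\|_{(l)}$ denotes the sum of $\|\nu\|_{\cC^{1-\alpha}}$ and of the $\bmo$-type norms in those of the conditions (a)--(c) that apply to $l$. Thus $\nu$ is $l$-admissible exactly when $\|\nu\|_{(l)}<\infty$ and $\|\nu-S_N\nu\|_{(l)}\to0$.

\section{Paraproduct estimates}\label{sec:para}

Throughout, $1<p<\infty$. We recall some standard inequalities \cite{RS,Stein}. The norm of $u$ in $H^{m,p}$ is equivalent to $\|2^{jm}\Delta_ju\|_{L^p(\ell^2)}$. The map $(h_j)\mapsto(\Phi_j*h_j)$ is bounded on $L^p(\ell^2)$, by the Fefferman--Stein inequality. We have
\begin{equation}\label{eq:synth}
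\Big\|\sum_jh_j\Big\|_{H^{m,p}}\leq C\|2^{jm}h_j\|_{L^p(\ell^2)}
\end{equation}
for every $m$, if $h_j$ has spectrum in an annulus $|\xi|\simeq2^j$. For $m>0$ it is enough that the spectrum lie in a ball $|\xi|\leq C2^j$.

We also use the paraproduct theorem of Coifman and Meyer in the form
\begin{equation}\label{eq:CM1}
\|2^{j\beta}\Delta_jb\;S_{j+i}h\|_{L^p(\ell^2)}\leq C_i\|b\|_{\bmo^\beta}\|h\|_{L^p},\qquad i\in\ZZ.
\end{equation}
For $i=-4$ this follows by averaging over signs. Indeed, $h\mapsto\sum_j\pm2^{j\beta}\Delta_jb\,S_{j-4}h$ is a Calder\'on--Zygmund operator, uniformly in the signs, by the Carleson measure characterization of $\bmo^\beta$; see \cite{FJ} and \cite[Chapter VII]{Stein}. Changing $i$ adds terms bounded by $C\|b\|_{\cC^\beta}\|h\|_{L^p}$. If $h_j$ has spectrum in $|\xi|\leq2^{j+4}$, then
\begin{equation}\label{eq:CM2}
\Big\|\sum_j\Delta_jb\;h_j\Big\|_{L^p}\leq C\|b\|_{\bmo^\beta}\|2^{-j\beta}h_j\|_{L^p(\ell^2)}.
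\end{equation}
To see this, pair with $w\in L^{p'}$, replace $w$ by $S_{j+5}w$ in the $j$th term, and apply \eqref{eq:CM1}.

Following Bony, we let $\nu_j:=S_{j-4}\nu$ and define
\[
T_\nu u:=\sum_{k\geq4}\nu_k\cdot\nabla\Delta_ku,\qquad
\Pi_\nu u:=\sum_{j\geq0}\Delta_j\nu\cdot\nabla S_{j+3}u.
\]

\begin{lem}[The remainder]\label{lem:Pi}
If $\|\nu\|_{(l)}<\infty$ and $u\in H^{l+\alpha,p}$, then $\nu\cdot\nabla u=T_\nu u+\Pi_\nu u$, and
\[
\|\Pi_\nu u\|_{H^{l,p}}\leq C\|\nu\|_{(l)}\|u\|_{H^{l+\alpha,p}}.
\]
\end{lem}

\begin{proof}
Let $\sigma:=l+\alpha$ and $\widetilde\Delta_j:=\sum_{|k-j|\leq3}\Delta_k$. We write $\Pi_\nu u=\Pi'+\Pi''$, where
\[
\Pi':=\sum_{j\geq4}\Delta_j\nu\cdot\nabla S_{j-4}u,\qquad\Pi'':=\sum_{j\geq0}\Delta_j\nu\cdot\nabla\widetilde\Delta_ju.
\]
The terms of $\Pi'$ have spectra in annuli, so \eqref{eq:synth} applies. If $\sigma<1$, then
\[
2^{jl}|\Delta_j\nu\cdot\nabla S_{j-4}u|\leq\|\nu\|_{\cC^{1-\alpha}}\sum_{k\leq j}2^{-(j-k)(1-\sigma)}\,2^{k(\sigma-1)}|\nabla\Delta_ku|,
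\]
and we use Young's inequality for sequences. If $\sigma\geq1$, we use \eqref{eq:CM1} with $\beta=l$ and $h=\nabla u\in L^p$.

The terms of $\Pi''$ have spectra in balls. If $l>0$, the required bound follows from \eqref{eq:synth} and $\nu\in\cC^{1-\alpha}$. If $l\leq0$, we write
\[
\Pi''=\dv\sum_j\Delta_j\nu\,\widetilde\Delta_ju-\sum_j\Delta_j(\dv\nu)\,\widetilde\Delta_ju.
\]
The second sum is bounded in $L^p\subset H^{l,p}$, by \eqref{eq:CM2} with $\beta=-\sigma$. For $l>-1$, the first sum is bounded in $H^{l+1,p}$ by \eqref{eq:synth} and $\nu\in\cC^{1-\alpha}$. For $l\leq-1$, it is bounded in $L^p\subset H^{l+1,p}$ by \eqref{eq:CM2} with $\beta=-\sigma$.

Finally, $T_\nu$ maps $H^{\sigma,p}$ to $H^{\sigma-1,p}$ by \eqref{eq:synth}. The decomposition of $\nu\cdot\nabla u$ is clear for Schwartz functions and extends by density.
\end{proof}

The next lemma is needed only for the localization.

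\begin{lem}[Multiplication by the drift]\label{lem:mult}
Let $k\leq k_1$ and $1<q\leq q_1<\infty$ satisfy
\begin{equation}\label{eq:step}
k_1-k+n/q-n/q_1\leq\alpha.
\end{equation}
If $\nu$ is $k$-admissible and $k_1$-admissible, then multiplication by each component of $\nu$ maps $H^{k+\alpha,q}$ to $H^{k_1,q_1}$.
\end{lem}

\begin{proof}
Let $\cI$ be the set of $m$ such that multiplication by $\nu$ is bounded on $H^{m,r}$ for all $r\in(1,\infty)$. By duality and interpolation, $\cI$ is a symmetric interval. If $m>0$ and $\nu\in\bmo^m$, then $m\in\cI$, as we see by applying \eqref{eq:synth} and \eqref{eq:CM1} to
\[
\nu h=\sum_{j\geq0}S_j\nu\,\Delta_jh+\sum_{j\geq1}\Delta_j\nu\,S_{j-1}h.
\]
Hence $\cI$ contains $(\alpha-1,1-\alpha)$. It contains $k_1$ if $k_1\geq1-\alpha$, and it contains $k+\alpha$ if $k\leq-1$. In every case $\cI$ has a point at least $k_1$ and a point at most $k+\alpha$, so there is $m\in\cI\cap[k_1,k+\alpha]$. By \eqref{eq:step} and the Sobolev embedding, there is $r\in[q,q_1]$ with $H^{k+\alpha,q}\subset H^{m,r}\subset H^{k_1,q_1}$.
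\end{proof}

\section{A maximal function along the flow}\label{sec:max}

In this section we assume only that $\nu\in\cC^{1-\alpha}$. There is a constant $1\leq K\leq C(1+\|\nu\|_{\cC^{1-\alpha}})$ such that
\[
|\nu(x)-\nu(y)|\leq K|x-y|^{1-\alpha},\qquad\|\nu-\nu_j\|_\infty\leq K2^{-j(1-\alpha)}\quad(j\in\ZZ).
\]
Constants below depend on $\nu$ only through an upper bound for $K$. Let $\theta_j^t$ be the flow of the smooth, bounded field $-\nu_j$.

\begin{lem}[Separation of trajectories]\label{lem:sep}
Let $r=2^{-i}$ and $j,j'\geq i$. Let $d(t)$ be the distance at time $t$ between an integral curve of $-\nu_j$ and an integral curve of $-\nu_{j'}$. Then
\begin{equation}\label{eq:sep}
(d(t)+r)^\alpha\leq(d(t')+r)^\alpha+3K|t-t'|,\qquad t,t'\in\RR.
\end{equation}
\end{lem}

\begin{proof}
The function $d$ is Lipschitz, and $|\dot d|\leq Kd^{1-\alpha}+2Kr^{1-\alpha}\leq3K(d+r)^{1-\alpha}$ almost everywhere.
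\end{proof}

For $i\in\ZZ$ and $(t_0,x)\in\RR\times\RR^n$, consider the tube
\[
\Gamma_i(t_0,x):=\{(t,y):\ |t-t_0|<2^{-i\alpha},\ |y-\theta_i^{t-t_0}x|<2^{-i}\}.
\]
Its measure is $|\Gamma_i|=2|B_1|2^{-i(n+\alpha)}$. For a function $h$ on $\RR^n$, we let
\[
Mh(x):=\sup_{i\in\ZZ}\frac1{|\Gamma_i|}\iint_{\Gamma_i(0,x)}|h(y)|\,dy\,dt.
\]

\begin{lem}[The maximal inequality]\label{lem:max}
The operator $M$ is bounded on $L^p(\RR^n)$ for $1<p<\infty$.
\end{lem}

\begin{proof}
For a function $F$ on $\RR^{1+n}$, let $\cM F(z)$ be the supremum of the averages of $|F|$ over the tubes containing $z$. Suppose that a tube of index $j\geq i$ meets $\Gamma_i(t_0,x)$, and let $r=2^{-i}$. At some time the two axes are within $2r$ of each other. By \eqref{eq:sep}, the smaller tube lies in
\[
\{(t,y):\ |t-t_0|<3r^\alpha,\ |y-\theta_i^{t-t_0}x|<(3^\alpha+6K)^{1/\alpha}r\},
\]
a set of measure $C|\Gamma_i|$. The Vitali covering argument now shows that $\cM$ is of weak type $(1,1)$. It is bounded on $L^\infty$, and so on $L^p(\RR^{1+n})$.

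Let $M^T$ be defined like $M$, but using only the indices with $2^{-i\alpha}\leq T$. Let $F(t,y):=h(y)\mathbf 1_{\{|t|<2T\}}$. For $|t_0|<T$ we have $M^Th(x)\leq\cM F(t_0,x)$. Hence $2T\|M^Th\|_p^p\leq C\cdot4T\|h\|_p^p$. We divide by $T$ and let $T\to\infty$.
\end{proof}

The parametrix will be dominated by the positive operators
\[
G_jh(x):=2^{j(n+\alpha)}\iint_{\RR^{1+n}}\frac{h(y)\,dy\,dt}{\rho_j(t,x,y)^{n+1}},\qquad
\rho_j(t,x,y):=1+2^j|t|^{1/\alpha}+2^j|y-\theta_j^tx|.
\]

\begin{prop}[A vector-valued inequality]\label{prop:vector}
For $1<p<\infty$, we have $\|G_jh_j\|_{L^p(\ell^2)}\leq C\|h_j\|_{L^p(\ell^2)}$.
\end{prop}

\begin{proof}
We first show that, for $h\geq0$,
\begin{equation}\label{eq:dom}
G_jh+G_j^*h\leq C\,Mh.
\end{equation}
Fix $m_0\geq2$ such that $1+3K2^{-m_0\alpha}\leq(3/2)^\alpha$. Suppose that $\rho_j(t,x,y)<2^m$, and let $i:=j-m-m_0$ and $r:=2^{-i}$. Then $|t|<2^{-m_0\alpha}r^\alpha$ and $|y-\theta_j^tx|<r/4$. By \eqref{eq:sep} with $t'=0$, we have $|\theta_j^tx-\theta_i^tx|\leq r/2$. Thus $(t,y)\in\Gamma_i(0,x)$. Summing over the sets $2^{m-1}\leq\rho_j<2^m$ gives
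\[
G_jh\leq C\sum_{m\geq1}2^{-m(n+1)}2^{m(n+\alpha)}Mh\leq C\,Mh.
\]
Next we apply \eqref{eq:sep}, with $r=2^{-j}$, to the curves $t'\mapsto\theta_j^{t'}x$ and $t'\mapsto\theta_j^{t'-t}y$ at the times $0$ and $t$. It shows that $\rho_j(-t,y,x)$ and $\rho_j(t,x,y)$ are comparable. Hence $G_j^*h\leq CG_jh$, and \eqref{eq:dom} follows.

We may assume that $h_j\geq0$. Let $g:=(\sum_jh_j^2)^{1/2}$ and $g_j:=h_j^2/g$, with $0/0:=0$, so that $\sum_jg_j=g$. For $0\leq w\in L^{p'}$, inequality \eqref{eq:dom} and Lemma \ref{lem:max} give
\[
\int w\sum_jG_jg_j=\sum_j\int g_j\,G_j^*w\leq C\int g\,Mw\leq C\|g\|_p\|w\|_{p'}.
\]
So $\|\sum_jG_jg_j\|_p\leq C\|g\|_p$. By the Cauchy--Schwarz inequality,
\[
\sum_j(G_jh_j)^2\leq\sum_jG_jg\cdot G_jg_j\leq C\,Mg\sum_jG_jg_j.
\]
H\"older's inequality and Lemma \ref{lem:max} complete the proof.
\end{proof}

\section{Construction of a parametrix and regularity of solutions}\label{sec:parametrix}

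\subsection{Construction of a left parametrix}

We apply the fractional heat semigroup to a dyadic block. This turns $\Lambda$ into a derivative in the semigroup parameter, and the equation into a transport equation that can be integrated along the flow $\theta_j^t$.

\begin{prop}[A left parametrix for $A$]\label{prop:parametrix}
Let $\nu\in\cC^{1-\alpha}$ and $J\geq7$. There are linear operators $Q_J$ and $R_J$, defined independently of $l$ and $p$, with the following properties for all $l\in\RR$ and $p\in(1,\infty)$.
\begin{enumerate}
\item $Q_J:H^{l,p}\to H^{l+\alpha,p}$ is bounded, uniformly in $J$.
\item If $\nu$ is $l$-admissible, then $R_J$ is bounded on $H^{l+\alpha,p}$, its norm tends to $0$ as $J\to\infty$, and
\begin{equation}\label{eq:parametrix}
u=S_Ju+Q_JAu+R_Ju,\qquad u\in H^{l+\alpha,p}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Integration along the flow]
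For $j\geq1$ and $\tau\geq0$, let
\[
P_{j,\tau}:=\varphi(2^{-j}D)\exp(-\tau2^{-j\alpha}\Lambda).
\]
Since $|\xi|^\alpha\geq1/2$ on the support of $\varphi$, each derivative of $\varphi(\xi)e^{-\tau|\xi|^\alpha}$ is $O(e^{-\tau/4})$. So the convolution kernel $\kappa_{j,\tau}$ of $P_{j,\tau}$ satisfies
\begin{equation}\label{eq:kernel}
(1+2^j|x|)\,|\kappa_{j,\tau}(x)|\leq Ce^{-\tau/4}\Phi_j(x).
\end{equation}
For a family of functions $(F_\tau)_{\tau\geq0}$, we let
\[
I_j[F_\tau](x):=\int_0^\infty F_\tau\big(\theta_j^{2^{-j\alpha}\tau}x\big)\,d\tau.
\]
Substituting $t=2^{-j\alpha}\tau$ and using $e^{-\tau/4}\leq C(1+\tau^{1/\alpha})^{-n-1}$, we see that
\begin{equation}\label{eq:Ibound}
|F_\tau|\leq e^{-\tau/4}\,\Phi_j*h\ \text{ for all }\tau\quad\Longrightarrow\quad|I_j[F_\tau]|\leq C\,G_jh.
\end{equation}
Let $u$ belong to some $H^{m,p}$. Then $P_{j,\tau}u(x)$ is smooth in $(\tau,x)$ and decays exponentially in $\tau$ with its derivatives, uniformly in $x$. We have
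\[
\frac{d}{d\tau}\Big[(P_{j,\tau}u)\big(\theta_j^{2^{-j\alpha}\tau}x\big)\Big]
=-2^{-j\alpha}\big(P_{j,\tau}\Lambda u+\nu_j\cdot\nabla P_{j,\tau}u\big)\big(\theta_j^{2^{-j\alpha}\tau}x\big).
\]
Integrating over $\tau\in(0,\infty)$ gives
\begin{equation}\label{eq:block}
\Delta_ju=2^{-j\alpha}I_j\big[P_{j,\tau}(\Lambda u+T_\nu u)+Y_{j,\tau}u\big],
\end{equation}
where $Y_{j,\tau}u:=\nu_j\cdot\nabla P_{j,\tau}u-P_{j,\tau}T_\nu u$.
\end{step}

\begin{step}[The operator $Q_J$]
Let $\Delta_j':=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, so that $\Delta_j'\Delta_j=\Delta_j$. We define
\[
Q_Jf:=\sum_{j>J}2^{-j\alpha}\Delta_j'I_j[P_{j,\tau}f].
\]
Since $P_{j,\tau}f=P_{j,\tau}\Delta_j'f$, inequalities \eqref{eq:kernel} and \eqref{eq:Ibound} give $|I_j[P_{j,\tau}f]|\leq CG_j|\Delta_j'f|$. Property (1) follows from \eqref{eq:synth} and Proposition \ref{prop:vector}.
\end{step}

\begin{step}[The commutator]
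The spectrum of $\nu_k\cdot\nabla\Delta_ku$ lies in $\frac382^k\leq|\xi|\leq\frac{17}82^k$. Hence, for $j>J$,
\[
Y_{j,\tau}u(x)=\sum_{|k-j|\leq2}\int\kappa_{j,\tau}(x-y)\,\big(\nu_j(x)-\nu_k(y)\big)\cdot\nabla\Delta_ku(y)\,dy.
\]
By Bernstein's inequality, for $|k-j|\leq2$,
\[
|\nu_j(x)-\nu_k(y)|\leq C\eps_j2^{-j(1-\alpha)}(1+2^j|x-y|),
\]
where
\[
\eps_j:=\sum_{m\geq0}2^{-|j-m|\alpha}\,2^{m(1-\alpha)}\|\Delta_m\nu\|_\infty.
\]
From \eqref{eq:kernel} and \eqref{eq:Ibound} we obtain
\[
|I_j[Y_{j,\tau}u]|\leq C\eps_j\,2^{-j(1-\alpha)}\,G_j\Big(\sum_{|k-j|\leq2}|\nabla\Delta_ku|\Big).
\]
By \eqref{eq:synth} and Proposition \ref{prop:vector}, the operator
\[
Z_Ju:=\sum_{j>J}2^{-j\alpha}\Delta_j'I_j[Y_{j,\tau}u]
\]
is bounded on $H^{l+\alpha,p}$, with norm at most $C\sup_{j>J}\eps_j$.
\end{step}

\begin{step}[The remainder]
Let $\nu$ be $l$-admissible, and set $R_J:=Z_J-Q_J\Pi_\nu$. By Lemma \ref{lem:Pi}, $\Lambda u+T_\nu u=Au-\Pi_\nu u$. Applying $\Delta_j'$ to \eqref{eq:block} and summing over $j>J$ gives \eqref{eq:parametrix}.

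The spectrum of $\Pi_{S_{J-7}\nu}u$ lies in $|\xi|\leq2^{J-1}$, so this function is annihilated by $Q_J$. Thus $Q_J\Pi_\nu=Q_J\Pi_{\nu-S_{J-7}\nu}$, and Lemma \ref{lem:Pi} gives
\begin{equation}\label{eq:Rnorm}
\|R_J\|_{H^{l+\alpha,p}\to H^{l+\alpha,p}}\leq C\Big(\sup_{j>J}\eps_j+\|\nu-S_{J-7}\nu\|_{(l)}\Big).
\end{equation}
The first term tends to $0$ because $\nu\in c^{1-\alpha}$, and the second by admissibility.
\end{step}
This proves the proposition.
\end{proof}

\begin{lem}[Regularity of compactly supported solutions]\label{lem:global}
Let $\nu$ be $l$-admissible and $l_0$-admissible on $\RR^n$, and let $p,p_0\in(1,\infty)$. If $u\in H^{l_0+\alpha,p_0}$ has compact support and $Au\in H^{l,p}$, then $u\in H^{l+\alpha,p}$, and \eqref{eq:estimate} holds with a constant independent of $u$.
\end{lem}

\begin{proof}
Let $X_0:=H^{l_0+\alpha,p_0}$ and $X:=H^{l+\alpha,p}$. Choose $J$ so that $R_J$ has norm at most $1/2$ on both spaces. By \eqref{eq:parametrix},
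\[
h:=(1-R_J)u=S_Ju+Q_JAu.
\]
The first expression shows that $h\in X_0$. The second shows that $h\in X$, because $S_Ju$ is a Schwartz function. The series $\sum_kR_J^kh$ converges to $u$ in $X_0$, and it also converges in $X$. Hence $u\in X$ and
\[
\|u\|_X\leq2\|h\|_X\leq C\left(\|u\|_{H^{l,p}}+\|Au\|_{H^{l,p}}\right).
\]
Since $\Lambda$ maps $X$ boundedly to $H^{l,p}$, the same bound holds for $\nu\cdot\nabla u=Au-\Lambda u$ in $H^{l,p}$.
\end{proof}

\begin{rmk}[Drifts of small norm]
The proof of \eqref{eq:Rnorm} uses only that $\|\nu\|_{(l)}$ is finite, and for $\|\nu\|_{(l)}\leq1$ its right-hand side is at most $C(n,s,l,p)\|\nu\|_{(l)}$. So \eqref{eq:estimate} also holds, with no vanishing condition, when $\|\nu\|_{(l)}$ is small enough.
\end{rmk}

\subsection{Localization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:estimate} follows from Lemma \ref{lem:global}, applied to the field $\psi\nu$, where $\psi\in C_c^\infty(\Omega)$ equals $1$ near $\Sigma$. To prove the regularity, we may lower $l_0$ and $p_0$ so that $l_0\leq l$ and $p_0\leq p$. Then $\nu$ is $k$-admissible on $\Omega$ for all $k\in[l_0,l]$.

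\setcounter{step}{0}
\begin{step}[A small gain]
Let $l_0\leq k\leq k_1\leq l$ and $p_0\leq q\leq q_1\leq p$ satisfy \eqref{eq:step}. We claim that $u\in H^{k+\alpha,q}_{\loc}(\Omega)$ implies $u\in H^{k_1+\alpha,q_1}_{\loc}(\Omega)$.

Let $\chi,\psi\in C_c^\infty(\Omega)$, with $\psi=1$ near the support of $\chi$, and let $\mu:=\psi\nu$. Using $\Lambda=L+E$, we have
\begin{align*}
(\Lambda+\mu\cdot\nabla)(\chi u)={}&\chi Au+(\mu\cdot\nabla\chi)\,\psi u+[L,\chi](\psi u)\\
&-\chi L((1-\psi)u)-\chi Eu+E(\chi u).
\end{align*}
Each term on the right belongs to $H^{k_1,q_1}$. For the first this is the hypothesis, and for the second it is Lemma \ref{lem:mult}. For the third, note that $[L,\chi]$ has order $\alpha-1<0$ and that $\psi u\in H^{k+\alpha,q}\subset H^{k_1,q_1}$. The fourth term is a test function because $L$ is pseudolocal, and the fifth is one because $Eu$ is smooth. The last term is the image of the Schwartz function $S_1(\chi u)$ under $S_0\Lambda$, so it lies in every $H^{m,r}$. Lemma \ref{lem:global} gives $\chi u\in H^{k_1+\alpha,q_1}$, as claimed.
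\end{step}

\begin{step}[Iteration]
Finitely many applications of Step 1 lead from $(l_0,p_0)$ to $(l,p)$. Hence $u\in H^{l+\alpha,p}_{\loc}(\Omega)$. Since $L$ is pseudolocal and of order $\alpha$, we have $\Lambda u=Lu+Eu\in H^{l,p}_{\loc}(\Omega)$. Therefore $\nu\cdot\nabla u=Au-\Lambda u\in H^{l,p}_{\loc}(\Omega)$.
\end{step}
The theorem follows.
\end{proof}

\section{The optimal modulus of continuity}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. Let $\beta:=\beta(l)$. Suppose that \eqref{eq:dini} holds and $\nu\in\cC^{\beta,\omega}$. Then $\nu\in c^{1-\alpha}$ if $0<l<1-\alpha$, and $\nu\in B^\beta_{\infty,2}\subset\vmo^\beta$ otherwise. In both cases $\nu$ is $l$-admissible, and it is $l_0$-admissible for $1-\alpha-\beta<l_0<l$. So (R) and (E) follow from Theorem \ref{thm:main}.

For the converse we give one example for each of the three ranges of $l$.

\subsection{The range $0<l<1-2s$}\label{subsec:ex1}

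If $\omega_j$ does not tend to $0$, then $\cC^{\beta,\omega}=\cC^{1-\alpha}$.

\begin{lem}[A homogeneous drift]
There is $\nu\in\cC^{1-\alpha}$, with $|\nu|\geq1$, for which \textup{(R)} fails.
\end{lem}

\begin{proof}
Choose $\gamma\notin\{0,\alpha\}$ such that $\alpha<\gamma+1/p<l+\alpha$. Both $\gamma$ and $\gamma-\alpha$ lie in $(-1,1)\setminus\{0\}$. For $a$ in this set, the Fourier transform of $|t|^a$ on $\RR$ equals $c_a|\xi|^{-1-a}$ away from the origin, with $c_a\neq0$. Let $\zeta\in C_c^\infty(\RR)$ equal $1$ near $0$. The Fourier transform of $\zeta|t|^a$ differs from $c_a|\xi|^{-1-a}$ by a function that decreases rapidly as $|\xi|\to\infty$. Hence, if $u(x):=\zeta(x_1)|x_1|^\gamma$, the function
\[
\Lambda u-\frac{c_\gamma}{c_{\gamma-\alpha}}\,\zeta(x_1)|x_1|^{\gamma-\alpha}
\]
is smooth. We let
\[
\nu(x):=e_2-\frac{c_\gamma}{\gamma\,c_{\gamma-\alpha}}\,\zeta(x_1)\sgn(x_1)|x_1|^{1-\alpha}e_1.
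\]
Near the origin, $\nu\cdot\nabla u=-(c_\gamma/c_{\gamma-\alpha})|x_1|^{\gamma-\alpha}$. This holds in the sense of \eqref{eq:product}, since $u\nu\cdot e_1$ is absolutely continuous in $x_1$ and $u\dv\nu$ is locally integrable. Thus $Au$ is smooth near the origin. There, $u\in H^{m,p}$ if and only if $m<\gamma+1/p$. This includes some $m>\alpha=1-\beta$ and excludes $m=l+\alpha$.
\end{proof}

\subsection{The range $l\geq1-2s$}

Here $\beta=l$.

\begin{lem}[A shear flow]
If $\sum_j\omega_j^2=\infty$, there is a divergence-free $\nu\in\cC^{l,\omega}$, with $|\nu|\geq1$, for which \textup{(R)} fails.
\end{lem}

\begin{proof}
We let
\[
g:=\sum_{j\geq1}\omega_j2^{-jl}\cos(2^jx_1),\qquad w:=\sum_{j\geq1}\omega_j2^{-j(l+\alpha)}\cos(2^jx_1).
\]
Then $\Lambda w=g$, and $\Delta_j$ picks out the $j$th term of each series. Let $\nu:=(1+\|g\|_\infty+g)e_2$ and $u:=x_2\zeta-w$, where $\zeta\in C_c^\infty(\RR^n)$ equals $1$ on $B_1$. On $B_1$, the function $Au=\Lambda(x_2\zeta)+1+\|g\|_\infty$ is smooth. Also $u\in H^{m,p}_{\loc}$ for all $m<l+\alpha$, and $l+\alpha>1-\beta$.

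Suppose that $\chi w\in H^{l+\alpha,p}$ for a test function $\chi$ equal to $1$ on $B_{1/2}$. On $B_{1/4}$ we have $\Delta_j((1-\chi)w)=O(2^{-jN})$ for all $N$. So the square function $\sum_j\omega_j^2\cos^2(2^jx_1)$ is finite almost everywhere on $B_{1/4}$, and it is bounded on a set $U$ of positive measure. Since $\int_U\cos^2(2^jx_1)\,dx\to|U|/2$, this gives $\sum_j\omega_j^2<\infty$, a contradiction.
\end{proof}

\subsection{The range $l\leq0$}\label{subsec:ex3}

Here $\beta=1-\alpha-l\geq1-\alpha$. We write $\sigma:=l+\alpha=1-\beta$. We build the drift from oscillations at frequencies $\lambda_k$, each nearly transported by the slower part of the drift. Each oscillation resonates with a test function and contributes a positive term to $Au$. These terms add up in $\ell^1$, while all the other terms add up in $\ell^2$.

\begin{prop}[A resonant drift]\label{prop:resonant}
Let $l\leq0$ and $\sum_j\omega_j^2=\infty$. There is $\nu\in\cC^{\beta,\omega}$, with $|\nu|\geq1$, that has the following property. For every ball $B$ and every $p\in(1,\infty)$, the closure $\cG$ of $\{(u,Au):u\in C_c^\infty(B)\}$ in $H^{\sigma,p}\times H^{l,p}$ contains $(0,g)$ for all $g\in C_c^\infty(B)$. Consequently, no estimate
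\begin{equation}\label{eq:false}
\|u\|_{H^{m,p}}\leq C\left(\|Au\|_{H^{l,p}}+\|u\|_{H^{m',p}}\right),\qquad u\in C_c^\infty(B),
\end{equation}
holds with $m'<m\leq\sigma$. In particular, \textup{(E)} fails.
\end{prop}

\begin{proof}
The functions built in Steps 1 and 2 depend only on $x_1$ and $x_2$. Terms written $o(1)$ tend to zero uniformly in $x$ as $k\to\infty$.

\setcounter{step}{0}
\begin{step}[Construction of the drift]
Let $\lambda_k:=2^{10k}$ for $k\geq1$. Fix a smooth, real, radial function $\vartheta$, supported in $1/4\leq|\xi|\leq4$ and equal to $1$ on $1/2\leq|\xi|\leq2$. Fix a smooth, $1$-periodic function $\eta:\RR\to[0,1]$ that vanishes near the integers and is not identically zero. Let $\eta_k(x):=\eta(\lambda_k^\alpha x_2)$.

Since $\omega$ is nonincreasing, $\sum_k\omega_{10k+3}^2=\infty$. So we can choose numbers $a_k$ with
\[
0<a_k\leq\omega_{10k+3},\qquad a_k\to0,\qquad\sum_ka_k^2=\infty,
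\]
and with $\sup_ka_k$ as small as we like.

We define smooth, bounded, real functions $w_k$ by induction. Let
\[
b_k:=\sum_{m<k}w_m,\qquad X_k:=\partial_2+b_k\partial_1.
\]
On each strip $i\leq\lambda_k^\alpha x_2<i+1$, $i\in\ZZ$, let $\phi_k$ solve $X_k\phi_k=0$, with $\phi_k=x_1$ on the lower edge. The function $F_k:=\eta_k\sin(\lambda_k\phi_k)$ is smooth on $\RR^n$. We set
\[
U_k:=\vartheta(D/\lambda_k)F_k,\qquad V_k:=\lambda_k^{-1}\partial_1U_k,\qquad w_k:=a_k\lambda_k^{-\beta}V_k.
\]
These three functions have spectra in $\lambda_k/4\leq|\xi|\leq4\lambda_k$. Since $|F_k|\leq1$, the functions $U_k$ and $V_k$ are bounded by a constant that depends only on $\vartheta$. We take $\sup_ka_k$ so small that $\sum_k\|w_k\|_\infty\leq1$, and we let
\[
b:=\sum_kw_k,\qquad\nu:=e_2+b\,e_1.
\]
Since $\Delta_jw_k=0$ unless $|j-10k|\leq3$, we have $\nu\in\cC^{\beta,\omega}$.
\end{step}

\begin{step}[Properties of the waves]
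We claim that
\begin{align}
&\|X_kU_k\|_\infty\leq C\lambda_k^\alpha,\label{eq:transport}\\
&V_k^2\rightharpoonup c_0:=\tfrac12\textstyle\int_0^1\eta^2>0\quad\text{weakly-$*$ in }L^\infty.\label{eq:weak}
\end{align}
Since $1-\beta\leq\alpha$ and $a_m\to0$, we have
\[
\|\nabla b_k\|_\infty\leq C\sum_{m<k}a_m\lambda_m^\alpha=o(\lambda_k^\alpha).
\]
The strips have width $\lambda_k^{-\alpha}$, and $X_k(\partial_1\phi_k)=-(\partial_1b_k)\,\partial_1\phi_k$. So $\partial_1\phi_k=1+o(1)$. Because $\partial_2\phi_k=-b_k\partial_1\phi_k$, it follows that inside the strips
\begin{equation}\label{eq:phase}
\nabla\phi_k=\xi(x)+o(1),\qquad\xi(x):=e_1-b(x)e_2,\qquad1\leq|\xi(x)|\leq2.
\end{equation}

To prove \eqref{eq:transport}, we write
\[
X_kU_k=\vartheta(D/\lambda_k)X_kF_k+[b_k,\vartheta(D/\lambda_k)]\,\partial_1F_k.
\]
Here $X_kF_k=(\partial_2\eta_k)\sin(\lambda_k\phi_k)=O(\lambda_k^\alpha)$. The commutator term is bounded by $C\lambda_k^{-1}\|\nabla b_k\|_\infty\|\partial_1F_k\|_\infty\leq C\lambda_k^\alpha$.

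To prove \eqref{eq:weak}, let $H_k:=\eta_k\cos(\lambda_k\phi_k)$. Then $\lambda_k^{-1}\partial_1F_k=H_k+o(1)$, so
\[
V_k(x)=\int\check\vartheta(y)\,H_k(x-y/\lambda_k)\,dy+o(1),
\]
where $\check\vartheta$ is the inverse Fourier transform of $\vartheta$. Let $y$ range over a bounded set. We have $\eta_k(x-y/\lambda_k)=\eta_k(x)+o(1)$, because $\alpha<1$. If $\eta_k(x)\neq0$ and $k$ is large, then $x$ and $x-y/\lambda_k$ lie in the same strip. By \eqref{eq:phase} and the uniform continuity of $b$,
\[
H_k(x-y/\lambda_k)=\eta_k(x)\cos\big(\lambda_k\phi_k(x)-\xi(x)\cdot y\big)+o(1).
\]
As $\check\vartheta$ is integrable and $\vartheta(\pm\xi(x))=1$, we conclude that $V_k=H_k+o(1)$. Using $\partial_1\phi_k=1+o(1)$ once more, we get
\[
V_k^2=\tfrac12\eta_k^2+\partial_1\Big(\frac{\eta_k^2\sin(2\lambda_k\phi_k)}{4\lambda_k}\Big)+o(1).
\]
The first term converges weakly-$*$ to $c_0$, and the second tends to $0$ in the sense of distributions. Since $V_k^2$ is uniformly bounded, \eqref{eq:weak} follows.
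\end{step}

\begin{step}[The test functions]
Let $c=(c_k)_{k\geq1}$ be a finitely supported real sequence, let $g\in C_c^\infty(B)$, and set
\[
W:=\sum_kc_k\lambda_k^{-\sigma}U_k,\qquad u:=gW\in C_c^\infty(B).
\]
We claim that, with $C$ independent of $c$,
\begin{equation}\label{eq:test}
\|u\|_{H^{\sigma,p}}+\Big\|Au-g\sum_kc_ka_kV_k^2\Big\|_{H^{l,p}}\leq C\|c\|_{\ell^2}.
\end{equation}
Recall that multiplication by a test function maps $B^t_{\infty,2}$ to $H^{t,p}$. We have $\|W\|_{B^\sigma_{\infty,2}}\leq C\|c\|_{\ell^2}$. This bounds $u$ in $H^{\sigma,p}$, and hence $\Lambda u$ in $H^{l,p}$. It remains to study
\[
\nu\cdot\nabla u=g\,\nu\cdot\nabla W+W\partial_2g+bW\partial_1g.
\]
Since $\lambda_k^{-\sigma}\partial_1U_k=\lambda_k^\beta V_k$, we have
\[
\nu\cdot\nabla W=\sum_kc_k\lambda_k^{-\sigma}X_kU_k+\sum_kc_ka_kV_k^2+\sum_mw_m\sum_{k<m}c_k\lambda_k^\beta V_k.
\]
The spectrum of $b_k$ lies in $|\xi|\leq\lambda_k/256$. So the $k$th term of the first sum has spectrum in $\lambda_k/8\leq|\xi|\leq8\lambda_k$, and by \eqref{eq:transport} it is bounded by $C|c_k|\lambda_k^{-l}$. Likewise, the $m$th term of the third sum has spectrum in $\lambda_m/8\leq|\xi|\leq8\lambda_m$, and it is bounded by $C\sum_{k<m}|c_k|(\lambda_k/\lambda_m)^\beta$. As $l\leq0$, both sums have norm at most $C\|c\|_{\ell^2}$ in $B^l_{\infty,2}$.

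The term $W\partial_2g$ is bounded in $H^{\sigma,p}\subset H^{l,p}$. Finally,
\[
bW=\sum_kc_k\lambda_k^{-\sigma}b_kU_k+\sum_kc_k\lambda_k^{-\sigma}(b-b_k)U_k.
\]
The first sum has norm at most $C\|c\|_{\ell^2}$ in $B^\sigma_{\infty,2}$, by the same observation on spectra. The second is bounded in $L^\infty$ by $C\sum_k|c_k|\lambda_k^{-\sigma-\beta}=C\sum_k|c_k|\lambda_k^{-1}$, and $L^p\subset H^{l,p}$. This proves \eqref{eq:test}.
\end{step}

\begin{step}[Passage to the limit]
Given $N\geq1$, choose $N'$ such that $\sum_{k=N}^{N'}a_k^2\geq N$. Let
\[
c_k:=a_k\Big/\sum_{i=N}^{N'}a_i^2\quad\text{for }N\leq k\leq N',
\]
and $c_k:=0$ otherwise. Then $\|c\|_{\ell^2}\leq N^{-1/2}$, while $\sum_kc_ka_kV_k^2$ is a convex combination of the functions $V_k^2$ with $k\geq N$. By \eqref{eq:weak} and \eqref{eq:test}, the pairs $(u,Au)$ converge weakly to $(0,c_0g)$ as $N\to\infty$. The closed subspace $\cG$ is weakly closed, so $(0,g)\in\cG$.

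Let $B'$ be a ball with $\overline{B'}\subset B$, and let $\zeta\in C_c^\infty(B)$ equal $1$ near $\overline{B'}$. For $v\in C_c^\infty(B')$, the function $\zeta Av$ is a limit in $L^p\subset H^{l,p}$ of elements of $C_c^\infty(B)$. Hence $(0,\zeta Av)\in\cG$. Subtracting this from $(v,Av)$ gives
\begin{equation}\label{eq:graph}
\big(v,(1-\zeta)\Lambda v\big)\in\cG.
\end{equation}
Off the diagonal, the kernel of $\Lambda$ is a multiple of $|x-y|^{-n-\alpha}$. So $\|(1-\zeta)\Lambda v\|_{L^p}\leq C_{m'}\|v\|_{H^{m',p}}$ for every $m'$. If \eqref{eq:false} held, it would extend to $\cG$ by continuity. It would then give $\|v\|_{H^{m,p}}\leq C\|v\|_{H^{m',p}}$ for all $v\in C_c^\infty(B')$, which is false for $m'<m$.
\end{step}
This proves the proposition, and with it Theorem \ref{thm:sharp}.
\end{proof}

\begin{rmk}[Failure of the Aleksandrov-type estimate]\label{rmk:ABP}
Let $l=0$. The drift of Proposition \ref{prop:resonant} belongs to $c^{1-2s}$, because $a_k\to0$, and its norm modulo constants is as small as we like. Yet there is no finite $p$ for which
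\[
\sup|u|\leq C\|Au\|_{L^p(B)},\qquad u\in C_c^\infty(B).
\]
Indeed, we may take $p>n/(2s)$, so that $H^{2s,p}\subset L^\infty$. The inequality would then extend to $\cG$, and \eqref{eq:graph} would give $\sup|v|\leq C\|v\|_{H^{-1,p}}$ for all $v\in C_c^\infty(B')$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, \emph{Schauder estimates for drifted fractional operators in the supercritical case}, arXiv:1902.02616.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, \emph{Well-posedness of supercritical SDE driven by L\'evy processes with irregular drifts}, arXiv:1709.04632.

\bibitem{EP} C. L. Epstein and C. A. Pop, \emph{Regularity for the supercritical fractional Laplacian with drift}, arXiv:1309.5892.

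\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, \emph{Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure}, Ann. of Math. \textbf{119} (1984).

\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. \textbf{134} (1991).

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990).

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Global solutions of the super-critical 2D quasi-geostrophic equation in Besov spaces}, Adv. Math. \textbf{214} (2007).

\bibitem{Isett} P. Isett, \emph{H\"older continuous Euler flows in three dimensions with compact support in time}, Princeton University Press, 2017.

\bibitem{KMS} D. Kinzebulatov, K. R. Madou and Yu. A. Semenov, \emph{On the supercritical fractional diffusion equation with Hardy-type drift}, arXiv:2112.06329.

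\bibitem{LZ} Y. Li and G. Zhao, \emph{On the Schauder estimates for non-local equations with drift: the supercritical case}, arXiv:2608.09051.

\bibitem{Murray} M. A. M. Murray, \emph{Commutators with fractional differentiation and BMO Sobolev spaces}, Indiana Univ. Math. J. \textbf{34} (1985).

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{Sil1} L. Silvestre, \emph{H\"older estimates for advection fractional-diffusion equations}, arXiv:1009.5723.

\bibitem{Sil2} L. Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, arXiv:1012.2401.

\bibitem{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, \emph{On the loss of continuity for super-critical drift-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{207} (2013).

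\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ. \textbf{14} (1974).

\bibitem{Yang} J. Yang, \emph{Construction of maximal functions associated with skewed cylinders generated by incompressible flows and applications}, arXiv:2008.05588.

\bibitem{Zhang} X. Zhang, \emph{$L^p$-maximal regularity of nonlocal parabolic equation and applications}, arXiv:1109.0816.

\bibitem{ZZ} X. Zhang and G. Zhao, \emph{Dirichlet problem for supercritical non-local operators}, arXiv:1809.05712.

\bibitem{Zhao} G. Zhao, \emph{Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts}, arXiv:1711.05005.

\end{thebibliography}

\end{document}
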